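\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\ff{{\mathfrak f}}
\def\rr{{\mathfrak r}}
\def\YY{{\mathcal Y}}
\def\Ss{{\mathcal S}}
\newcommand{\llan}{\langle\!\langle}
\newcommand{\rran}{\rangle\!\rangle}

\begin{document}

\title[Integral classes in the $\QQ$-completion]{Every integral 2-class survives in the $\QQ$-completion of a wedge of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finitely generated noncyclic free group. Ivanov and Mikhailov showed that the map $H_2(\hat F_\ZZ,\ZZ)\to H_2(\hat F_\QQ,\QQ)$ has uncountable image. We prove that this map is injective and that its image spans a subspace of codimension $2^{\aleph_0}$. More generally, for subrings $R\subset S$ of $\QQ$, the inclusion $\hat F_R\to \hat F_S$ is injective on second homology with coefficients in an arbitrary module. The same holds for the inclusion of $\hat F_\ZZ$ in the pro-$p$ completion of $F$.
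\end{abstract}
\maketitle

\section{Introduction}

Bousfield and Kan \cite{BK} associated with a ring $R$ and a space $X$ a completion $X\to R_\infty X$. The space is $R$-good if this map is an $R$-homology equivalence, and $R$-bad if it is not. When $X$ is a finite wedge of circles with fundamental group $F$, and $R$ is $\ZZ/p$ or a subring of $\QQ$, the completion is $K(\hat F_R,1)$. Here $\hat F_{\ZZ/p}$ is the pro-$p$ completion, and
$$\hat F_R=\varprojlim\ (F/\gamma_n(F))\otimes R \qquad \text{for } R\subseteq \QQ.$$
So the badness of $X$ is measured by the homology of $\hat F_R$ as a discrete group.

Let $F$ be noncyclic. Bousfield \cite{Bousfield77} proved that $H_2(\hat F_\ZZ,\ZZ)$ is uncountable, and asked whether $H_2(\hat F_R,R)$ vanishes for $R=\QQ$ and $R=\ZZ/p$. Ivanov and Mikhailov showed that it is uncountable in both cases \cite{IM18,IM19}. For $R=\QQ$ they proved that the comparison map
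\begin{equation}\label{eq_comparison}
H_2(\hat F_\ZZ,\ZZ)\longrightarrow H_2(\hat F_\QQ,\QQ)
\end{equation}
has uncountable image, by detecting a special family of classes in the completed lamplighter group. Recently Ionin, Ivanov, Kuzminskiy and Mikhailov \cite[Theorem A]{IIKM} proved that $\hat F_\ZZ$ has cohomological dimension two and that $H_2(\hat F_\ZZ,\ZZ)$ is free abelian of rank $2^{\aleph_0}$.

These results leave open which integral classes survive under \eqref{eq_comparison}, and whether they span the target. Nilpotent quotients do not decide this, because $H_2(\hat F_\ZZ,\ZZ)$ maps to zero in the homology of every $F/\gamma_n(F)$. We answer both questions, for every pair of subrings of $\QQ$.

\vspace{.5cm}\noindent{\bf Theorem 1.} Let $F$ be a finitely generated noncyclic free group and let $R\subsetneq S$ be subrings of $\QQ$. For every $\hat F_S$-module $M$ the map
$$H_2(\hat F_R,M)\longrightarrow H_2(\hat F_S,M)$$
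is injective. For $M=\ZZ$ its source, target and cokernel are torsion-free, and the cokernel has rank $2^{\aleph_0}$.

\vspace{.3cm}\noindent In particular \eqref{eq_comparison} is injective, and its image spans a subspace of codimension $2^{\aleph_0}$. The method also applies to the pro-$p$ completion.

\vspace{.5cm}\noindent{\bf Theorem 2.} Let $F$ be a finitely generated free group. Let $\Gamma$ be the pro-$p$ completion of $F$, or its Malcev completion over a field of characteristic zero. For every module $M$ over the discrete group $\Gamma$, the map $H_2(\hat F_\ZZ,M)\to H_2(\Gamma,M)$ is injective.

\vspace{.5cm}\noindent Thus the homology that makes a wedge of circles $\ZZ$-bad persists in each of these completions. Together with \cite[Theorem A]{IIKM} this gives the following.

\vspace{.5cm}\noindent{\bf Corollary.} Let $X$ be a finite wedge of at least two circles, let $R$ be $\ZZ/p$ or a subring of $\QQ$, and let $C$ be an abelian group. Then $\ZZ_\infty X\to R_\infty X$ embeds a direct sum of $2^{\aleph_0}$ copies of $C$, namely all of $H_2(\ZZ_\infty X,C)$, in $H_2(R_\infty X,C)$.

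\vspace{.5cm}\noindent We do not prove that the injection of Theorem 1 splits for $M=\ZZ$. Nor do we treat the map $\hat F_R\to \hat F_{\ZZ/p}$ for a general $R\subseteq \ZZ_{(p)}$.

The proof runs as follows. Section 2 concerns power series. Its main point, Lemma \ref{lemma_measure}, is that different cosets of the integral points are linearly independent over integral power series; this is proved with $p$-adic measures. In Section 3 we take a finitely generated subgroup $P$ of the larger completion and its integral part $Q$. From Fox derivatives we build a cocycle on $P$, with values in a skew field, whose values on $Q$ are supported on $Q$. In Section 4 we expand this cocycle in two Novikov rings, using a theorem of Kielak \cite{Kielak}, and truncate the expansions. The truncated cocycle can be projected to each coset of $Q$ separately, and these projections detect $H_2(Q,M)$ in $H_2(P,M)$. Section 5 completes the proofs.

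The idea of truncating a cocycle from both ends and applying the Almost Stability Theorem is taken from \cite[Section 2]{IIKM}, where it shows that finitely generated subgroups of $\hat F_\ZZ$ are virtually free-by-cyclic. For parafree groups this was also proved by Tursunbaev and Ignatev \cite{TI}. The new ingredients here are the integrality statement of Section 3 and the projections to cosets. The cycles used for the cokernel are those of \cite{IM19}, with rational exponents.

\section{Technical results about power series}

Let $F$ be free on $x_1,\dots,x_r$ and let $k$ be a field of characteristic zero. Put $A=k\llan X_1,\dots,X_r\rran$ and $x_i=1+X_i$. Let $\ff$ be the graded free Lie $k$-algebra on the elements $\log x_i$. Then $A$ is the completed enveloping algebra of $\ff$, and
$$G=\hat F_k=\exp\hat\ff\subset A$$
is the Malcev completion of $F$ over $k$. Every element of $G$ is uniquely an ordered product $\prod c_j^{\lambda_j}$ of powers of the basic commutators, with \emph{coordinates} $\lambda_j\in k$; see \cite{Hall}. For $R\subseteq\QQ$, the elements with coordinates in $R$ form the group $\hat F_R$, which lies in $R\llan X_1,\dots,X_r\rran$. For $k=\QQ_p$, the elements with coordinates in $\ZZ_p$ form $\hat F_{\ZZ/p}$.

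For a homogeneous ideal $\rr$ of $\ff$, let $A_\rr$ be the completed enveloping algebra of $\ff/\rr$. The kernel of $G\to A_\rr^\times$ is $G_\rr=\exp\hat\rr$. The ring $A_\rr$ is a domain, since its associated graded ring is $U(\ff/\rr)$. Different elements of $G/G_\rr$ are linearly independent in $A_\rr$, being different characters of the graded dual algebra. If $\ff/\rr$ is solvable, the group ring of any subgroup of $G/G_\rr$ is a domain and the group is solvable, so this ring is a two-sided Ore domain.

For $\rr=\ff_{\geq n}$ we write $A_n$ and $G_n$. An element of $G_n\setminus G_{n+1}$ has a leading term in $\ff_n$. The group $N(k)=G/G_n$ is an affine space, with the coordinates of weight less than $n$. The space $A_n$ is dual to the space of polynomial functions on $N(k)$, and group elements are evaluations.

The Fox derivative $\partial=(\partial_1,\dots,\partial_r):G\to A^r$ is defined by $g-1=\sum_i\partial_i(g)X_i$. It satisfies $\partial(gh)=\partial g+g\,\partial h$. We need the Magnus embedding theorem in the following form:
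\begin{equation}\label{eq_magnus}
\text{for } g\in G_\rr,\qquad \partial g=0\text{ in }(A_\rr)^r\iff g\in G_{[\rr,\rr]}.
\end{equation}
Indeed, let $I$ be the augmentation ideal of $U\ff$. The left side says that $g-1$ lies in the closure of $\rr I$. Modulo this closure $g-1\equiv\log g$, and $\rr\cap\rr I=[\rr,\rr]$.

Recall that a group $P$ is RFRS if it has a chain $P=U_0\geq U_1\geq\cdots$ of normal subgroups of finite index, with trivial intersection, such that $U_{i+1}$ contains the kernel of $U_i\to H_1(U_i,\QQ)$.

\begin{lemma}\label{lemma_rfrs}
Every finitely generated subgroup $P$ of $G$ is RFRS.
\end{lemma}
\begin{proof}
Let $U_0=P$, and let $U_{i+1}$ consist of the elements of $U_i$ on which every homomorphism $U_i\to\ZZ$ takes an even value. Only the triviality of $\bigcap U_i$ needs proof. Note that every homomorphism $U_i\to\ZZ$ maps $U_{i+l}$ into $2^l\ZZ$.

Let $\ff^{(n)}$ be the derived series and put $L_n=P\cap G_{\ff^{(n)}}$. Then $L_0=P$ and $\bigcap L_n=1$. We show by induction that $\bigcap_iU_iL_n=L_n$. Suppose this holds for $n$, and let $g\in\bigcap_iU_iL_{n+1}$. Then $g\in L_n$. Assume $g\notin L_{n+1}$.

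The image of $\partial(P)$ in $(A_{\ff^{(n)}})^r$ generates a finitely generated torsion-free module over the Ore domain $\ZZ[P/L_n]$. Such a module embeds in a free module. By \eqref{eq_magnus} there is therefore a cocycle $\phi:P\to\ZZ[P/L_n]$ with $\phi(L_{n+1})=0$ and $\phi(g)\neq0$. By induction, the support of $\phi(g)$ injects into $P/U_iL_n$ for some $i$. The induced cocycle with values in $\ZZ[P/U_iL_n]$ is a homomorphism on $U_iL_n$. It kills $L_{n+1}$ and does not kill $g$. But $g\in U_{i+l}L_{n+1}$, so its value on $g$ is divisible by $2^l$ for all $l$. This is a contradiction.
\end{proof}

Call a pair $(R,k)$, with $R$ a subring of $\QQ$, \emph{admissible} if $k=\QQ$ or $R=\ZZ$. Put $B=R\llan X_1,\dots,X_r\rran$. Let $B_n$ be its image in $A_n$, and let $N(R)$ be the image of $\hat F_R$ in $N(k)$.

\begin{lemma}\label{lemma_measure}
Let $(R,k)$ be admissible. Then the subspaces $g\cdot\QQ B_n$ of $A_n$, indexed by the cosets $gN(R)\in N(k)/N(R)$, form a direct sum.
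\end{lemma}
\begin{proof}
Suppose not. Take a shortest relation $\sum_{i=1}^m g_ib_i=0$, with nonzero $b_i\in\QQ B_n$ and with the $g_i$ in different cosets. Then $m\geq2$, and some coordinate $\lambda$ of $g_1^{-1}g_2$ is not in $R$.

There are a prime $p$, not invertible in $R$, and an embedding $\QQ(\lambda)\to\CC_p$ that sends $\lambda$ outside $\ZZ_p$. If $\lambda$ is rational, take a suitable prime factor of its denominator. Otherwise $R=\ZZ$. Then any prime will do if $\lambda$ is transcendental, and a prime ramified in $\QQ(\lambda)$ will do if $\lambda$ is algebraic. Extend the embedding to the field generated by the coordinates of all the $g_i$. We may now read the relation over $\CC_p$, and $g_1N(\ZZ_p)\neq g_2N(\ZZ_p)$.

We have $B\subset\ZZ_p\llan X_1,\dots,X_r\rran$, which is the algebra of $\ZZ_p$-valued measures on $\hat F_{\ZZ/p}$. Hence $b_i$, as a functional on polynomials, is integration against a bounded $p$-adic measure $\mu_i$ on $N(\ZZ_p)$. Then $\mu=\sum g_i\mu_i$ is a bounded measure on the compact set $\bigcup g_iN(\ZZ_p)\subset N(\CC_p)$, and it kills all polynomials. By Kaplansky's theorem \cite{Kaplansky}, polynomials are uniformly dense in the continuous $\CC_p$-valued functions on a compact subset of an affine space over $\CC_p$. So $\mu=0$. Restricting $\mu$ to the open and closed subset $g_1N(\ZZ_p)$ gives a relation that involves $g_1$ but not $g_2$. This contradicts minimality.
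\end{proof}

Some hypothesis on $(R,k)$ is needed here: the series $x_1^{\sqrt2}+x_1^{-\sqrt2}$ has rational coefficients.

\section{Fox derivatives over a skew field}

In Sections 3 and 4 we fix an admissible pair $(R,k)$ and a finitely generated subgroup $1\neq P\leq G$. Put
$$P_n=P\cap G_n,\qquad Q=P\cap\hat F_R,\qquad Q_j=P\cap(\hat F_R\,G_j).$$
The subgroups $Q_j$ decrease, and their intersection is $Q$.

Order the torsion-free central factors $P_n/P_{n+1}$. This gives compatible lexicographic bi-orders on $P$ and on all $P/P_n$. Let $\QQ(\!(P)\!)$ be the Malcev--Neumann skew field of series with well-ordered support. For $\Gamma\leq P$, let $D_\Gamma$ be its skew subfield generated by $\Gamma$, and put $D=D_P$. Elements of $D_\Gamma$ are supported on $\Gamma$, and $gD_\Gamma g^{-1}=D_{g\Gamma g^{-1}}$.

If $\Gamma$ is normal in $\Gamma'$ with finite or cyclic quotient, then
\begin{equation}\label{eq_ore}
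\bigoplus_{g\in\Gamma'/\Gamma}D_\Gamma\, g\quad\text{is an Ore domain with skew field of fractions } D_{\Gamma'}.
\end{equation}
Indeed, it is a Noetherian subring of $D$. For a finite quotient it is itself a skew field. Passing to a normal core, we get $D_{\Gamma'}=\bigoplus_{s\in\Gamma\backslash\Gamma'}D_\Gamma s$ for every subgroup $\Gamma$ of finite index in $\Gamma'$.

Let $D_{\Gamma,n}$ be the Ore skew field of the group ring of $\Gamma P_n/P_n$, viewed inside $\QQ(\!(P/P_n)\!)$. A \emph{germ} is a sequence indexed by $n$, taken modulo changes of finitely many terms. The next lemma goes back to Eizenbud and Lichtman \cite{EL}.

\begin{lemma}\label{lemma_germs}
The maps $\QQ P\to\QQ[P/P_n]$ extend to a ring homomorphism $x\mapsto(x_n)$ from $D$ to the ring of germs with $x_n\in D_{P,n}$. If $x\in D_\Gamma$, then $x_n\in D_{\Gamma,n}$ for large $n$.
\end{lemma}
\begin{proof}
Let $\Lambda_n\subset\QQ(\!(P)\!)$ be the subring of series whose support meets every coset of $P_n$ in a finite set. Summation over cosets is a ring homomorphism $\Lambda_n\to\QQ(\!(P/P_n)\!)$, and $\Lambda_n\subseteq\Lambda_{n+1}$.

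Let $0\neq x\in\Lambda_n$ have lowest term $cg$. For large $m$, the element $g$ is the only point of the support in $gP_m$. Then $x=cg(1-y)$, where $y\in\Lambda_m$ is supported on elements that are positive in $P/P_m$. By Neumann's lemma $\sum_i y^i\in\Lambda_m$. So $\bigcup\Lambda_n$ is a skew field, and it maps to germs. Its elements $x$ with $x_n\in D_{\Gamma,n}$ for large $n$ form a skew subfield that contains $\Gamma$.
\end{proof}

Put $E_n=D_{P,n}\otimes_{\QQ[P/P_n]}A_n$. Since $A_n$ is a torsion-free $\QQ[P/P_n]$-module, it embeds in $E_n$. Let $E$ be the space of germs $(e_n)$ with $e_n\in E_n$. It is a left $D$-vector space and contains $A$.

\begin{lemma}\label{lemma_descent}
Let $v_1,\dots,v_m\in B^r\subset E^r$ be linearly independent over $D$. If $c_i\in D$ and $v=\sum c_iv_i$ lies in $B^r$, then $c_i\in D_{Q_j}$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
Fix $j$. The group $P/P_j$ is finitely generated nilpotent, so $Q_j$ is joined to $P$ by a finite subnormal series with cyclic factors. Let $\Gamma\lhd\Gamma'$ be a step of this series, and suppose that all $c_i$ lie in $D_{\Gamma'}$. It is enough to show that they lie in $D_\Gamma$.

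We first claim that the subspaces $D_\Gamma gB$ of $E$, for $g\in\Gamma'/\Gamma$, form a direct sum. Let $\sum e_g=0$ be a finite sum with $e_g\in D_\Gamma gB$. For large $n\geq j$ we have $\sum e_{g,n}=0$ with $e_{g,n}\in D_{\Gamma,n}gB_n$. Write $\bar\Gamma=\Gamma/P_n$. Multiplying by a common left denominator from $\QQ\bar\Gamma$, we may assume that
$$e_{g,n}\in\QQ[\bar\Gamma g]B_n=\QQ[g\bar\Gamma]B_n\subset A_n.$$
Since $N(R)\cap(P/P_n)=Q_n/P_n\subseteq\bar\Gamma$, no coset of $N(R)$ meets two different cosets $g\bar\Gamma$. Lemma \ref{lemma_measure} gives $e_{g,n}=0$ for all $g$, which proves the claim.

By \eqref{eq_ore} there is $c\neq0$ such that $c$ and all $cc_i$ lie in $\bigoplus D_\Gamma g$. Write $y'$ for the component in $D_\Gamma$ of an element $y$ of this ring. After multiplying $c$ on the left by an element of $\Gamma'$, we have $c'\neq0$. Applying the claim to $cv=\sum cc_iv_i$ gives $c'v=\sum(cc_i)'v_i$. By independence, $c_i=(c')^{-1}(cc_i)'\in D_\Gamma$.
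\end{proof}

\begin{prop}\label{prop_cocycle}
There is a cocycle $\delta:P\to D^q$, with $q$ finite, such that
\begin{enumerate}
\item $\delta(Q)\subseteq (D_{Q_j})^q$ for all $j$;
\item for the affine action $g*v=\delta(g)+gv$, the stabilizer in $Q$ of any point of $D^q$ is locally cyclic.
\end{enumerate}
\end{prop}
\begin{proof}
The $D$-span $V$ of $\partial(P)$ in $E^r$ is spanned by the derivatives of generators of $P$, so it has finite dimension. Choose a basis of $D\,\partial(Q)$ among the elements of $\partial(Q)$ and extend it to a basis of $V$. Let $\delta(g)$ be the coordinate vector of $\partial g$. Since $\partial(Q)\subset B^r$, statement (1) follows from Lemma \ref{lemma_descent}.

Let a finitely generated subgroup $1\neq\Gamma\leq Q$ fix a point $(v_n)\in V$. For all large $n$ it fixes $v_n\in E_n^r$. For $g\in\Gamma\cap G_n$ we then have $\partial g=(1-g)v_n=0$ in $A_n^r$, so $g\in G_{n+1}$ by \eqref{eq_magnus}. Hence $\Gamma\cap G_n=1$ for large $n$.

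Let $\ell$ be a leading term of largest degree of a nontrivial element of $\Gamma$. It commutes in $\ff$ with the leading terms of all nontrivial elements of $\Gamma$. Commuting elements of a free Lie algebra are proportional, and these leading terms have rational coefficients. So all of them lie in $\QQ\ell$, and taking leading terms embeds $\Gamma$ in $\QQ\ell$. Thus $\Gamma$ is cyclic.
\end{proof}

\section{Finitely generated subgroups of a completion}

We use two published theorems. The first is due to Kielak \cite[Theorem 5.2]{Kielak}. We state it for a complex with two terms, after choosing a nonzero rational point in his symmetric open set of characters.

\vspace{.3cm}\noindent{\bf Theorem} (Kielak). Let $P\neq 1$ be a finitely generated RFRS group, and let $T$ be an $m\times m$ matrix over $\QQ P$ that is invertible over the Linnell skew field of $P$. Then there are a subgroup $U$ of finite index and an epimorphism $\psi:U\to\ZZ$ with the following property. For both signs, right multiplication by $T$ is bijective on $(\mathcal N_\pm)^m$, where $\mathcal N_\pm=\widehat{\QQ U}^{\pm\psi}\otimes_{\QQ U}\QQ P$ and $\widehat{\QQ U}^{\pm\psi}$ is the Novikov ring.

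\vspace{.3cm}\noindent For our group $P$ the Linnell skew field is isomorphic to $D$ over $\QQ P$, since both are Hughes-free \cite{Hughes,JL}.

The second is the Almost Stability Theorem of Dicks and Dunwoody \cite[Theorem III.8.5]{DD}. It says that if $\Gamma$ acts on a set $\Omega$ with finite stabilizers, then any $\Gamma$-stable almost equality class of functions on $\Omega$ is the vertex set of a $\Gamma$-tree with finite edge stabilizers. If $\Omega$ is a free $\Gamma$-set, a cocycle $\Gamma\to\QQ[\Omega]$ is a coboundary in the coinduced module $\QQ^\Omega$. So an affine action with linear part $\QQ[\Omega]$ is the action on such a class. The chain complex of the tree then gives the following.
\begin{equation}\label{eq_ast}
\parbox{.85\textwidth}{If a torsion-free group $\Gamma$ acts on an affine space $\YY$ whose linear part is a free $\QQ\Gamma$-module, then ${\rm Ker}(\ZZ[\YY]\to\ZZ)$ is a free $\ZZ\Gamma$-module.}
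\end{equation}

Let $g_1,\dots,g_l$ generate $P$, and let $\delta$ be the cocycle of Proposition \ref{prop_cocycle}. Every element of $D$ is an entry of the inverse of a square matrix over $\QQ P$ \cite[Chapter 4]{Cohn}. Choose a block diagonal matrix $T$ such that all coordinates of all $\delta(g_i)$ are entries of $T^{-1}$. By Lemma \ref{lemma_rfrs}, Kielak's theorem applies and gives $U$ and $\psi$. Put $K={\rm Ker}\,\psi$, choose $t\in U$ with $\psi(t)=1$, and choose representatives $s$ of the cosets $U\backslash P$.

We have $D=\bigoplus_sD_Us$, and $D_U$ is the Ore skew field of the skew Laurent polynomial ring $D_K[t^{\pm1}]$. It embeds in the two skew fields of Laurent series $D_K(\!(t)\!)$ and $D_K(\!(t^{-1})\!)$. So $D$ embeds in both of the right $D$-modules
$$\mathcal M_\pm=D_K(\!(t^{\pm1})\!)\otimes_{D_U}D\ \supset\ \mathcal N_\pm.$$
Thus every $v\in D^q$ has two expansions $\sum_jv_j^+$ and $\sum_jv_j^-$. Their \emph{terms} $v_j^\pm$ have coordinates in $\bigoplus_sD_Kt^js$. We have $v_j^+=0$ for $j\ll0$ and $v_j^-=0$ for $j\gg0$. For integers $m,n$ define the truncation
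$$\tau_{m,n}(v)=\Big(\sum_{j\leq n}v_j^+,\ \sum_{j\geq m}v_j^-\Big)\in D^{2q}.$$
It is left $D_K$-linear, and $\tau_{m+1,n+1}(tv)=t\,\tau_{m,n}(v)$.

Let $Z$ be the left $D_K[t^{\pm1}]$-submodule of $D^q$ generated by the finitely many vectors $s\,\delta(g_i)$. It contains $\sum_i\QQ P\,\delta(g_i)$, and hence $\delta(P)$. It is stable under the affine action of $U$.

\begin{lemma}\label{lemma_expansion}
\begin{enumerate}
\item For $g\in P$, all terms of $\delta(g)$ lie in $(\QQ P)^q$.
\item If $g$ and $g'$ lie in the same coset $c\in P/Q$, then all terms of $\delta(g')-\delta(g)$ lie in $\QQ[c]^q$.
\item There is $d\geq 0$ such that $\tau_{m,n}$ is injective on $Z$ whenever $n-m\geq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Right multiplication by $T$ is bijective on row vectors over $\mathcal M_\pm$ and on row vectors over $\mathcal N_\pm$. So $\QQ P\cdot y\subseteq\mathcal N_\pm$ for every entry $y$ of $T^{-1}$. Now use $\delta(g)\in\sum_i\QQ P\,\delta(g_i)$.

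(2) We first show that, for any $\Gamma\leq P$, the terms of an element of $D_\Gamma g$ lie in $D_\Gamma g$. This space is a sum of subspaces $D_{\Gamma\cap U}\,us$ with $u\in U$ and $us\in\Gamma g$. So it suffices to show that the terms of an element of $D_{\Gamma\cap U}$ lie in $D_{\Gamma\cap U}$. This is clear if $\Gamma\cap U\subseteq K$. Otherwise $\Gamma\cap U=(\Gamma\cap K)\rtimes\langle t_1\rangle$ with $\psi(t_1)>0$, and the expansions lie in the skew subfields $D_{\Gamma\cap K}(\!(t_1^{\pm1})\!)$.

By Proposition \ref{prop_cocycle}(1), the coordinates of $\delta(g')-\delta(g)=g\,\delta(g^{-1}g')$ lie in $gD_{Q_j}=D_{gQ_jg^{-1}}\,g$. So its terms are supported on $gQ_j$ for every $j$, and hence on $c$. Their supports are finite by (1).

(3) Write the generators of $Z$ in coordinates over $D_U$. Choose a common right denominator $0\neq f\in D_K[t]$ for these coordinates, and let $d$ be its degree. For every $D_U$-coordinate $y$ of a vector $v\in Z$, the product $yf$ is a Laurent polynomial. If $\tau_{m,n}(v)=0$, all its monomials have degree greater than $n$ and less than $m+d$. For $n-m\geq d$ this forces $y=0$.
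\end{proof}

For a module $M$ and a set $\Omega$ with an action of the same group, we write $M[\Omega]=M\otimes\ZZ[\Omega]$, with the diagonal action. Put
$$\Ss=\{(c,v)\in P/Q\times Z\mid\text{the stabilizer of }(c,v)\text{ in }K\text{ is nontrivial}\}.$$
This is a $U$-set. Its stabilizers in $U$ are torsion-free and locally cyclic, by Proposition \ref{prop_cocycle}(2). Let $Y=(\QQ P)^{2q}$, so that $Y=\bigoplus_{c\in P/Q}Y_c$ with $Y_c=\QQ[c]^{2q}$. Define the $K$-subsets
$$\Ss_{m,n}=\{(c,v)\in\Ss\mid\tau_{m,n}(v-\delta(g))\in Y_c\ \text{ for } g\in c\}.$$
By Lemma \ref{lemma_expansion}(2), the condition does not depend on the choice of $g\in c$. The space $Y_c$ is closed under deleting terms, and $t*v-\delta(tg)=t(v-\delta(g))$. Therefore
\begin{equation}\label{eq_windows}
\Ss_{m',n'}\subseteq\Ss_{m,n}\ \text{ for } m'\leq m,\ n'\geq n,\qquad t\,\Ss_{m,n}=\Ss_{m+1,n+1}.
\end{equation}

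\begin{lemma}\label{lemma_projection}
Let $M$ be a $U$-module and let $n-m\geq d$. Then
\begin{enumerate}
\item $H_i(K,M[P/Q])=0$ for $i\geq2$;
\item the map $H_1(K,M[\Ss_{m,n}])\to H_1(K,M[P/Q])$ is injective;
\item its image contains the kernel of $H_1(K,M[P/Q])\to H_1(K,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=\tau_{m,n}$ and $\beta=\tau\delta:P\to Y$. The group $K$ acts affinely on $Y$ by $h*y=\beta(h)+hy$, and $\beta$ is $K$-equivariant. By Lemma \ref{lemma_expansion}(2), the affine subspace $\YY_c=\beta(g)+Y_c$ depends only on the coset $c=gQ$. We have $h*\YY_c=\YY_{hc}$. Consider the $K$-set and the $K$-module
$$\YY=\{(c,y)\mid c\in P/Q,\ y\in\YY_c\},\qquad J={\rm Ker}(\ZZ[\YY]\to\ZZ[P/Q]).$$

The stabilizer of $c$ in $K$ acts freely on the set $c$, so $Y_c$ is a free module over its rational group ring. By \eqref{eq_ast}, $J$ is a sum of modules induced from free modules, so it is a free $\ZZ K$-module. Hence
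\begin{equation}\label{eq_compare}
H_i(K,M[\YY])\longrightarrow H_i(K,M[P/Q])
\end{equation}
is bijective for $i\geq2$ and injective for $i=1$.

The map $(c,v)\mapsto(c,\tau v)$ is a $K$-equivariant injection $\Ss_{m,n}\to\YY$, by Lemma \ref{lemma_expansion}(3). Its image contains every point with nontrivial stabilizer. Indeed, suppose that $1\neq h\in K$ fixes $(c,y)\in\YY$. The vector $v=(1-h)^{-1}\delta(h)$ lies in $Z$ and is fixed by $h$, and $\tau v=(1-h)^{-1}\beta(h)=y$. So $(c,v)\in\Ss_{m,n}$. It follows that $H_i(K,M[\YY])=H_i(K,M[\Ss_{m,n}])$ for $i\geq1$. Torsion-free locally cyclic groups have homological dimension at most one, so this group vanishes for $i\geq2$. This proves (1) and (2).

For (3), put
$$I_P={\rm Ker}(\ZZ P\to\ZZ),\qquad J'={\rm Ker}(\ZZ P\to\ZZ[P/Q])\subseteq I_P.$$
The map $g\mapsto(gQ,\beta(g))$ from $P$ to $\YY$ lies over $P/Q$, so it induces a $K$-map $\Psi':J'\to J$. We claim that $\Psi'$ extends to $I_P$.

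Let $\pi_c:Y\to\YY_c$ be the projection along $\bigoplus_{c'\neq c}Y_{c'}$. Then $\pi_{hc}(h*y)=h*\pi_c(y)$ for $h\in K$. Define a $K$-map $\Psi:I_P\to J$ by
$$\Psi(g-g')=\sum_{c\in P/Q}\Big[\big(c,\pi_c\beta(g)\big)-\big(c,\pi_c\beta(g')\big)\Big].$$
The summand for $c$ vanishes unless $\beta(g)-\beta(g')$ has a nonzero component in $Y_c$, so the sum is finite. If $g$ and $g'$ lie in the same coset $c$, then $\beta(g)-\beta(g')\in Y_c$. Only the summand for $c$ remains, and it equals $\Psi'(g-g')$. This proves the claim.

Now let $z\in H_1(K,M[P/Q])$ map to zero in $H_1(K,M)$. By naturality of connecting homomorphisms, its image in $H_0(K,M\otimes J')$ dies in $H_0(K,M\otimes I_P)$. By the claim it dies in $H_0(K,M\otimes J)$. So $z$ is killed by the connecting homomorphism of
$$0\longrightarrow M\otimes J\longrightarrow M[\YY]\longrightarrow M[P/Q]\longrightarrow0,$$
and it lies in the image of \eqref{eq_compare}.
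\end{proof}

\begin{prop}\label{prop_main}
The group $Q$ has homological dimension at most two. For every $P$-module $M$, the map $H_2(Q,M)\to H_2(P,M)$ is injective.
\end{prop}
\begin{proof}
Let $M$ be a $U$-module. By Lemma \ref{lemma_projection}(1) and the Wang sequence of $K\to U\to\ZZ$, we have $H_i(U,M[P/Q])=0$ for $i\geq3$, and $H_2(U,M[P/Q])$ embeds in the $t$-invariants of $H_1(K,M[P/Q])$. We claim that
\begin{equation}\label{eq_U}
H_2(U,M[P/Q])\longrightarrow H_2(U,M)\quad\text{is injective.}
\end{equation}
It suffices to show that a $t$-invariant class $z\in H_1(K,M[P/Q])$ that dies in $H_1(K,M)$ is zero.

The groups $H_1(K,M[\Ss_{m,n}])$ are direct summands of $H_1(K,M[\Ss])$, and the map from the latter to $H_1(K,M[P/Q])$ commutes with $t$. By Lemma \ref{lemma_projection}(3), $z$ lifts to a class $\tilde z\in H_1(K,M[\Ss_{0,d+1}])$. By \eqref{eq_windows}, both $\tilde z$ and $t\tilde z$ lie in $H_1(K,M[\Ss_{1,d+1}])$. Both map to $z$, so $t\tilde z=\tilde z$ by Lemma \ref{lemma_projection}(2).

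The group $H_1(K,M[\Ss])$ is a direct sum over the set of orbits $K\backslash\Ss$, and $\langle t\rangle$ acts freely on this set. Otherwise the stabilizer of some point of $\Ss$ would contain an element $1\neq h\in K$ and an element $u$ with $\psi(u)\neq0$. These would generate an infinite cyclic group on which $\psi$ is neither zero nor injective, which is impossible. An invariant element of the direct sum has finite invariant support, so $\tilde z=0$. This proves \eqref{eq_U}.

Next, $H_i(Q\cap U,M)$ is a direct summand of $H_i(U,M[P/Q])$, and every $(Q\cap U)$-module is a direct summand of the restriction of a $U$-module. So $Q\cap U$ has homological dimension at most two. Being countable, it has cohomological dimension at most three \cite[Theorem 4.6]{Bieri}. By Serre's theorem \cite[VIII.3.1]{Brown}, the torsion-free group $Q$ has finite cohomological dimension, and hence finite homological dimension $e$. The functor $H_e(Q,-)$ preserves injections, so the transfer $H_e(Q,-)\to H_e(Q\cap U,-)$ is injective. Therefore $e\leq2$.

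Finally, let $M$ be a $P$-module. By Shapiro's lemma, the transfer
$$H_2(Q,M)=H_2(P,M[P/Q])\longrightarrow H_2(U,M[P/Q])$$
is the map on $H_2(Q,-)$ induced by the injection $M\to M[P/U]$, $x\mapsto\sum_{gU}x\otimes gU$. It is injective because $e\leq2$. Its composite with \eqref{eq_U} is injective and factors through $H_2(P,M)$.
\end{proof}

\section{Proof of Theorems 1 and 2}

Homology commutes with directed unions of groups. So Proposition \ref{prop_main} gives the following, for an admissible pair $(R,k)$. The group $\hat F_R$ has homological dimension at most two, and for every subgroup $\Gamma\leq\hat F_k$ and every $\Gamma$-module $M$ the map
$$H_2(\Gamma\cap\hat F_R,M)\longrightarrow H_2(\Gamma,M)$$
is injective. Taking $k=\QQ$ and $\Gamma=\hat F_S$ gives the injectivity in Theorem 1. Taking $R=\ZZ$, with $\Gamma=\hat F_k$ or $\Gamma=\hat F_{\ZZ/p}\leq\hat F_{\QQ_p}$, gives Theorem 2. The Corollary follows, since $H_2(\hat F_\ZZ,\ZZ)$ is free abelian of rank $2^{\aleph_0}$ and $H_1(\hat F_\ZZ,\ZZ)=\ZZ^r$ \cite{IIKM}.

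It remains to study the cokernel in Theorem 1. Since $H_3(\hat F_S,\ZZ/n)=0$ for all $n$, the group $H_2(\hat F_S,\ZZ)$ is torsion-free. Injectivity for $M=\ZZ/n$ and the universal coefficient theorem show that $H_2(\hat F_R,\ZZ)$ is a pure subgroup of it. So the cokernel is torsion-free. Its rank is at most $|\hat F_S|=2^{\aleph_0}$. For the lower bound we may pass to a retract and assume that $F=F(a,b)$.

Let $k=\QQ$ and $[g,h]=ghg^{-1}h^{-1}$. Substitute $a=1$ and $b=1+x$ in $g\in G$ and in its Fox derivative with respect to $a$. This gives series $\chi(g)\in(1+x)^\QQ$ and $u(g)\in\QQ[\![x]\!]$, and a homomorphism to the completed lamplighter group
$$\varphi=(u,\chi):G\longrightarrow\QQ[\![x]\!]\rtimes(1+x)^\QQ.$$
We have $\varphi(a)=(1,1)$, $\chi(G_2)=1$ and $u(G_n)\subseteq x^{n-1}\QQ[\![x]\!]$. If $\chi(g)=1$, then $u([g,b])=-x\,u(g)$. Hence the Engel commutator $[a,_{2i}b]$ has $u([a,_{2i}b])=x^{2i}$. The following lemma is \cite[Proposition 4.1]{IM19} with $\ZZ$ replaced by $S$.

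\begin{lemma}\label{lemma_cycles}
For every sequence $q_1,q_2,\ldots\in S$ there are $v,w\in\hat F_S\cap G_3$ such that $[v,a][w,b]=1$, $\varphi(w)=1$, and the coefficient of $x^{2i}$ in $u(v)$ is $q_i$ for all $i\geq1$.
\end{lemma}
\begin{proof}
Start with $v=w=1$ and $n=3$. Suppose that $[v,a][w,b]\in G_{n+1}$. Every element of degree $n+1$ of the free Lie $S$-algebra has the form $[y,a]+[y',b]$. So, after multiplying $v$ and $w$ by elements of $\hat F_S\cap G_n$, we have $[v,a][w,b]\in G_{n+2}$.

If $n=2i+1$, we also use the Lie identity of \cite[Lemma 4.1]{IM19},
$$[[a,_{2i}b],a]=[y_i,b],\qquad y_i=\sum_{j=0}^{i-1}(-1)^j[[a,_{2i-1-j}b],[a,_jb]].$$
For any $\lambda\in S$, it allows us to multiply $v$ by $[a,_{2i}b]^\lambda$, and $w$ by an element of $\hat F_S\cap G_n$ whose part of degree $n$ is $-\lambda y_i$. Choose $\lambda$ so that the coefficient of $x^{2i}$ in $u(v)$ becomes $q_i$. Later steps do not change this coefficient.

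In the limit $[v,a][w,b]=1$. Since $\varphi([v,a])=1$, we get $x\,u(w)=0$, and so $\varphi(w)=1$.
\end{proof}

Choose a prime $p$ that is invertible in $S$ but not in $R$. Let $L\subset\QQ(\!(x)\!)$ be the field of Laurent series with positive $p$-adic radius of convergence. It contains $R[\![x]\!]$ and $(1+x)^\QQ$. Let $\sigma$ be the continuous automorphism of $\QQ(\!(x)\!)$ that inverts $1+x$. The pairing
$$\langle f,f'\rangle=(f+L)\otimes\sigma(f')\ \in\ W=\big(\QQ(\!(x)\!)/L\big)\otimes_L\QQ(\!(x)\!)$$
is invariant under the diagonal action of $(1+x)^\QQ$. So the cup square of $u$,
$$(g,h)\longmapsto\langle u(g),\chi(g)u(h)\rangle,$$
is a $2$-cocycle with trivial coefficients $W$. It vanishes identically on $\hat F_R$, because $u(\hat F_R)\subseteq L$. Therefore it defines a homomorphism $\theta$ from the cokernel of $H_2(\hat F_R,\ZZ)\to H_2(\hat F_S,\ZZ)$ to $W$.

The relation $[v,a][w,b]=1$ of Lemma \ref{lemma_cycles} defines a map from a surface of genus two, and hence a class $z\in H_2(\hat F_S,\ZZ)$. Put $f=u(v)$. Since $\varphi(w)=1$, the image of $z$ under $\varphi$ is the class of the torus given by the commuting pair $\varphi(v),\varphi(a)$. With a suitable orientation,
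$$\theta(z)=\langle f,1\rangle-\langle1,f\rangle=(f+L)\otimes1.$$
Now take $q_i\in\{0,p^{-i^2}\}$. If two such sequences differ in infinitely many places, the difference of the corresponding series $f$ has $p$-adic radius of convergence zero, so it is not in $L$. Hence $\theta$ takes $2^{\aleph_0}$ values in the $\QQ$-vector space $W$, and the cokernel has rank $2^{\aleph_0}$. This completes the proof of Theorem 1. \qed

\end{document}
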